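\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newcommand{\CC}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ii}{\mathrm i}
\newcommand{\bG}{\boldsymbol\Gamma}
\newcommand{\ba}{\mathbf a}
\newcommand{\bs}{\boldsymbol\sigma}
\newcommand{\hf}{\tfrac12}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title[Complex hypergeometric integrals and Hori dualities]
{Complex hypergeometric integrals\\ and Hori dualities on the two-sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the identities for two-sphere partition functions predicted by Hori's dualities of two-dimensional $\mathcal N=(2,2)$ gauge theories. They hold for symplectic and orthogonal groups of any rank, with twisted masses and background fluxes. We apply the Sarkissian--Spiridonov limit $b\to\ii$ to a hyperbolic transformation on the root system $C_n$, placing one parameter midway between the points where the contours are pinched. This parameter drops out and leaves a transformation of complex hypergeometric integrals with an odd number of parameters. A uniform bound on the hyperbolic gamma function justifies the limit. Special values of the parameters give the transformations for $B_n$ and $D_n$. As a consequence, the dual linear sigma models for Pfaffian and symmetric determinantal varieties have equal partition functions.
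\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Dualities of supersymmetric gauge theories predict identities between integrals of hypergeometric type. In four dimensions the integrals are elliptic, and the basic identities are Rains' transformations \cite{R1,DO}. In three dimensions they are hyperbolic \cite{R2,vdB,WY,BCC}. In two dimensions the partition function on the sphere is a sum, over magnetic fluxes, of Mellin--Barnes integrals \cite{BC,DGLL}. Its integrand is built from the gamma function of the complex field, so it is a complex hypergeometric function.

For unitary gauge groups the two-dimensional identities were established in \cite{BC,BPZ,GL}. For the other classical groups, Hori \cite{H} conjectured in 2011 the following dualities between theories with $N$ fundamental fields:
\begin{gather*}
Sp(k)\leftrightarrow Sp(N-k-1),\qquad k\ \text{even},\ N\ \text{odd},\\
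SO(k)\leftrightarrow O_+(N-k+1),\qquad O_-(k)\leftrightarrow O_-(N-k+1).
\end{gather*}
Each dual theory also contains mesons, antisymmetric in the first case and symmetric in the second. These dualities explain the Pfaffian--Grassmannian pair of Calabi--Yau threefolds of R{\o}dland \cite{Ro} and the pair of Hosono and Takagi \cite{HT}. For such models the sphere partition function is expected to give the exact K\"ahler potential \cite{JKLMR}.

There is much evidence for Hori's conjecture. Rennemo and Segal \cite{RS} proved a categorical version in the symplectic case. Closset, Mekareeya and Park \cite{CMP} matched the topologically twisted correlators, and elliptic genera were compared in \cite{KKP}. Aharony, Razamat and Willett \cite{ARW} related two-dimensional dualities to three-dimensional ones by compactification. Sphere partition functions were computed and compared for particular models in \cite{HK,GJ}. We know of no proof of their equality in general.

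We give such a proof here. The main idea is due to Sarkissian and Spiridonov \cite{SS1,SS2}. When the ratio of the quasiperiods tends to $-1$, poles pinch the contour of a hyperbolic integral along a lattice, and the integral becomes a bilateral sum of Mellin--Barnes integrals. In \cite{SS2} this limit gave, among other results, a $C_n$ transformation conjectured by Derkachov and Manashov \cite{DM}. That identity is the closest to ours. It has an even number of parameters, which is the case excluded in Hori's conjecture. We reach an odd number by keeping one parameter off the lattice, in the spirit of the large real masses of \cite{ARW}. We then pass to orthogonal groups by adding parameters with special values, a device known for elliptic and hyperbolic integrals \cite{DO,BCC}.

Let us fix the notation. Bold letters denote pairs $\ba=(a|a')\in\CC^2$, and a number $c$ also stands for the pair $(c|c)$. We call $a-a'$ the \emph{flux} of $\ba$ and $\hf\re(a+a')$ its \emph{real part}. For integer flux put
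\[
\bG(\ba)=\frac{\Gamma(a)}{\Gamma(1-a')}.
\]
This function is regular when the real part of $\ba$ is positive. It satisfies
\begin{equation}\label{refl}
\bG(a|a')=(-1)^{a-a'}\bG(a'|a),\qquad \bG(\ba)\bG(1-\ba)=(-1)^{a-a'}.
\end{equation}
Legendre's duplication formula gives
\begin{equation}\label{dupl}
2^{1-2(a+a')}\bG(2\ba)=
\begin{cases}
\bG(\ba)\,\bG(\ba+\hf), & a-a'\in\Z,\\
\bG(a+\hf|a')\,\bG(a|a'+\hf), & a-a'\in\Z+\hf .
\end{cases}
\end{equation}
For $\nu=0$ or $\hf$, the integration variables and the measure are
\[
\bs=(\sigma|-\bar\sigma),\qquad \sigma=\frac{m+\ii x}2,\qquad
\int d\bs=\sum_{m\in\Z+\nu}\int_\R\frac{dx}{4\pi}.
\]
A sign $\pm$ in an argument means a product over both signs.

Suppose that $\ba$ has flux $f\in\Z+\nu$. Then \eqref{refl} gives
\[
\bG(\ba\pm\bs)=(-1)^{f-m}\,\frac{\Gamma(a+\sigma)}{\Gamma(1-a+\sigma)}\,
\frac{\Gamma(a'+\bar\sigma)}{\Gamma(1-a'+\bar\sigma)}.
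\]
By Stirling's formula there is an asymptotic expansion for $|\sigma|\to\infty$,
\begin{equation}\label{asym}
\bG(\ba\pm\bs)\sim(-1)^{f-m}|\sigma|^{2(a+a')-2}\Big(\frac{\sigma}{|\sigma|}\Big)^{2f}
\sum_{i,j\ge0}c_{ij}(\ba)\,\sigma^{-2i}\bar\sigma^{-2j},\qquad c_{00}=1,
\end{equation}
locally uniform in $a+a'$. It is obtained first for $m\ge0$, and it holds in all directions because both sides are even in $\sigma$. Similarly, for fixed $0<\alpha<1$ and $m\in\Z$,
\begin{equation}\label{size}
|\bG(\alpha+\bs)|\asymp(1+|\sigma|)^{2\alpha-1},
\end{equation}
where $\asymp$ means that the ratio lies between two positive constants.

\section{Partition functions on the root systems $B_n$, $C_n$ and $D_n$}\label{sec:def}

Take pairs $\ba_1,\ldots,\ba_N$ with fluxes $f_\ell\in\Z+\nu$ and real parts $\alpha_\ell>0$. The R-charge of the $\ell$-th fundamental field is $2\alpha_\ell$, and $\im(a_\ell+a'_\ell)$ is proportional to its twisted mass. Put
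\begin{gather*}
S=\sum_{\ell=1}^N(a_\ell+a_\ell'),\qquad F=\sum_{\ell=1}^N f_\ell,\\
w(\bs)=\prod_{\ell=1}^N\bG(\ba_\ell\pm\bs),\qquad
\Delta(\sigma)=\prod_{1\le i<j\le n}|\sigma_i^2-\sigma_j^2|^2 .
\end{gather*}
The localization formula of \cite{BC,DGLL} gives the partition functions
\begin{align}
Z_{Sp(2n)}(\ba)&=\frac1{2^nn!}\int\Delta(\sigma)\prod_{j=1}^n4|\sigma_j|^2\,w(\bs_j)\,d\bs_j,
\qquad N\ \text{odd},\label{ZSp}\\
Z_{O(2n)}(\ba)&=\frac1{2^nn!}\int\Delta(\sigma)\prod_{j=1}^n\epsilon(m_j)\,w(\bs_j)\,d\bs_j,\label{ZD}\\
Z_{O(2n+1)}(\ba)&=\frac{\prod_\ell\bG(\ba_\ell)}{2^{n+1}n!}\int\Delta(\sigma)
\prod_{j=1}^n\epsilon(m_j)|\sigma_j|^2\,w(\bs_j)\,d\bs_j.\label{ZB}
\end{align}
Integrals with $n=0$ are equal to $1$. Here $\epsilon(m)=1$ for odd $N$ and $\epsilon(m)=(-1)^m$ for even $N$. This sign combines the contribution of the W-bosons \cite{HR} with the discrete theta angle of Hori's regular theories.

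The value $\nu=\hf$ is allowed in \eqref{ZSp}, and in \eqref{ZD} for odd $N$. It occurs when the centre of the gauge group is identified with a flavor symmetry. Since the sphere is simply connected, both theories $O_\pm(k)$ have the partition function $Z_{O(k)}$, and $Z_{SO(k)}=2Z_{O(k)}$ for $k\geq1$.

Let us discuss convergence. We have $\Delta(\sigma)\le\prod_j(1+|\sigma_j|)^{4(n-1)}$. By \eqref{asym}, the integrals converge absolutely for
\begin{equation}\label{abs}
\re S<N-k\quad\text{for } Sp(k),\qquad \re S<N-k+1\quad\text{for } O(k).
\end{equation}
For other values of $S$ we insert $\prod_j\chi(|\sigma_j|/R)$ and let $R\to\infty$. Here $\chi$ is smooth, has compact support and equals $1$ near zero.

This limit always exists. After expanding $\Delta$, it is enough to treat one variable and an integrand $\sigma^i\bar\sigma^j\epsilon(m)w(\bs)$. By \eqref{asym} and the choice of $\epsilon$, it equals $(-1)^{m-\nu}\phi(\sigma)$ plus an absolutely integrable remainder. The function $\phi$ is a finite sum of smooth homogeneous functions, cut off near the origin. With $\nabla\psi(m)=\psi(m)-\psi(m+1)$, summation by parts gives
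\[
\sum_m(-1)^{m-\nu}\phi\,\chi(|\sigma|/R)=2^{-K}\sum_m(-1)^{m-\nu}\nabla^K\big(\phi\,\chi(|\sigma|/R)\big).
\]
The summand on the right is $O((1+|\sigma|)^{d-K})$ uniformly in $R\ge1$, where $d$ is the order of growth of $\phi$. For large $K$ dominated convergence applies. Thus the limit exists and does not depend on $\chi$. For fixed fluxes it is holomorphic in the variables $a_\ell+a'_\ell$ throughout the domain $\alpha_\ell>0$.

We can now state what will be proved. Let $0<\alpha_\ell<\hf$ for all $\ell$. For even $k$, odd $N$ and $\tilde k=N-k-1\ge0$,
\begin{equation}\label{mainSp}
\boxed{\;Z_{Sp(k)}(\ba)=\varepsilon\prod_{1\le i<j\le N}\bG(\ba_i+\ba_j)\;Z_{Sp(\tilde k)}(\hf-\ba).\;}
\end{equation}
For any $k$ and $N$ with $\tilde k=N-k+1\ge0$,
\begin{equation}\label{mainO}
\boxed{\;Z_{O(k)}(\ba)=\varepsilon\,2^{2\tilde k-1-2S}\prod_{1\le i\le j\le N}\bG(\ba_i+\ba_j)\;Z_{O(\tilde k)}(\hf-\ba).\;}
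\end{equation}
For $\nu=0$ the sign is $\varepsilon=1$ in \eqref{mainSp} and $\varepsilon=(-1)^{\tilde kF}$ in \eqref{mainO}. For $\nu=\hf$ it is, in both formulas,
\begin{equation}\label{eps}
\varepsilon_*=(-1)^{\tilde k/2+(N^2-1)/8}.
\end{equation}
If $\tilde k<0$, the left-hand sides vanish.

The gamma functions in \eqref{mainSp} and \eqref{mainO} are the contributions of the mesons. The signs and the powers of $2$ are local terms in the background fields. These are the identities required by Hori's dualities.

\section{Hyperbolic integrals on the root system $C_n$}

We take complex conjugate quasiperiods
\[
\omega_1=\bar\omega_2=\ii e^{-\ii\theta},\qquad Q=\omega_1+\omega_2=2\sin\theta,\qquad 0<\theta\le\pi/4,
\]
so that $\omega_1\omega_2=1$. The limit $b=\omega_1\to\ii$ is $\theta\to0$. Put
\[
h=4\pi e^{-\ii\theta}\sin\theta,\qquad \delta=|h|=4\pi\sin\theta.
\]
Then $e^{2\pi\ii\omega_1/\omega_2}=e^{-h}$, and the hyperbolic gamma function is
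\begin{equation}\label{gamma}
\gamma(u)=e^{-\frac{\pi\ii}2B(u)}\,
\frac{(e^{-\bar h}e^{2\pi\ii u/\omega_1};e^{-\bar h})_\infty}{(e^{2\pi\ii u/\omega_2};e^{-h})_\infty},
\qquad B(u)=\Big(u-\frac Q2\Big)^2-\frac{\omega_1^2+\omega_2^2}{12},
\end{equation}
where $(z;q)_\infty=\prod_{j\ge0}(1-zq^j)$. It obeys $\gamma(u)\gamma(Q-u)=1$ and $\overline{\gamma(u)}=\gamma(\bar u)$, and
\begin{equation}\label{vand}
\frac1{\gamma(\pm u)}=|2\sin(\pi u/\omega_1)|^2,\qquad u\in\ii\R.
\end{equation}

Let $N=2n+2\tilde n+1$. For $N+1$ parameters $g_0,\ldots,g_N$ define
\[
H_n(g)=\frac1{n!}\int_{(\ii\R)^n}\prod_{i<j}\frac1{\gamma(\pm u_i\pm u_j)}
\prod_{j=1}^n\frac{\prod_{\ell=0}^N\gamma(g_\ell\pm u_j)}{\gamma(\pm2u_j)}\,\frac{du_j}{2\ii}.
\]
We start from the known transformation
\begin{equation}\label{hyp}
H_n(g)=\frac{\prod_{0\le i<j\le N}\gamma(g_i+g_j)}{\gamma\big(\sum_{\ell=0}^Ng_\ell-\tilde nQ\big)}\;H_{\tilde n}(Q/2-g),
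\end{equation}
valid for $0<\re g_\ell<Q/2$ and $\tilde nQ<\re\sum_\ell g_\ell<(\tilde n+1)Q$. It is a limiting case of Rains' transformation \cite{R1,R2}; see \cite{vdB} and \cite[eq.~(7.2)]{SS2}.

For a pair $\ba$ with real flux $f$, write
\[
\gamma[\ba]=\gamma(a\omega_1+a'\omega_2)=\gamma\big((a+a')\sin\theta+\ii f\cos\theta\big).
\]
We need its behavior as $\theta\to0$ for a fixed pair with $a\notin\R$ and $2f\in\Z$. In this case \eqref{gamma} reads
\[
\gamma[\ba]=e^{-\frac{\pi\ii}2B}\,
\frac{(e^{2\pi\ii f}e^{-\bar h(1-a')};e^{-\bar h})_\infty}{(e^{2\pi\ii f}e^{-ha};e^{-h})_\infty},
\qquad B\to\tfrac16-f^2 .
\]
The following classical asymptotics hold for $h\to0$ with $|\arg h|\le\pi/4$:
\[
(e^{-ha};e^{-h})_\infty\sim\frac{\sqrt{2\pi}}{\Gamma(a)}\,h^{\frac12-a}e^{-\frac{\pi^2}{6h}},\qquad
(-e^{-ha};e^{-h})_\infty\sim2^{\frac12-a}e^{\frac{\pi^2}{12h}}.
\]
The first combines the limit of the $q$-gamma function with the modular transformation of the eta function (cf.\ \cite[\S2]{R2}). The second follows from it, because $(-z;q)_\infty=(z^2;q^2)_\infty/(z;q)_\infty$. Since $1/h-1/\bar h=\ii/2\pi$, we obtain
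\begin{align}
\gamma[\ba]&\sim e^{\frac{\pi\ii}2f^2}\,\delta^{a+a'-1}\,\bG(\ba), && f\in\Z,\label{on}\\
\gamma[\ba]&\to e^{\frac{\pi\ii}2(f^2-\frac14)}\,2^{a+a'-1}, && f\in\Z+\hf.\label{off}
\end{align}
Formula \eqref{on} is the limit of \cite{SS1,SS2}. Formula \eqref{off} shows that midway between the pinching points the function becomes elementary.

Limits at fixed $\ba$ do not control the tails of an integral. For that we use the estimate
\begin{equation}\label{bound}
|\gamma(\alpha Q+\ii t)|\asymp\big(\delta+|\sin(\pi te^{\ii\theta})|\big)^{2\alpha-1},\qquad 0<\alpha<\hf,
\end{equation}
with constants independent of $t\in\R$ and $\theta$. It is proved in the Appendix. Uniform bounds for a related limit of univariate integrals were obtained in \cite{BSS}.

\section{The $C_n$ transformation with an odd number of parameters}

Let $N=2n+2\tilde n+1$ and $0<\alpha_\ell<\hf$. We first assume that
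\begin{equation}\label{window}
2\tilde n<\re S<2\tilde n+1,\qquad \im(a_\ell+a_\ell')>0\quad\text{for all }\ell.
\end{equation}
These conditions define a nonempty open set. By \eqref{abs}, both sides of \eqref{mainSp} converge absolutely there.

Introduce one more pair,
\[
\ba_0=\big(\tfrac14+\tfrac{f_0}2\,\big|\,\tfrac14-\tfrac{f_0}2\big),\qquad f_0=\hf-\nu.
\]
Its real part is $\frac14$, and its flux differs from all the other fluxes by a half-integer. Put $g_\ell=a_\ell\omega_1+a'_\ell\omega_2$ for $0\le\ell\le N$. Then the conditions for \eqref{hyp} are satisfied.

Parametrize each integration variable as
\[
u=\sigma\omega_1-\bar\sigma\omega_2=\ii(m\cos\theta+x\sin\theta),\qquad m\in\Z+\nu,\quad |x|\le\hf\cot\theta.
\]
These segments tile the imaginary axis, and $du/2\ii=(\delta/2)\,dx/4\pi$. Moreover,
\[
u/\omega_1=m+\zeta,\qquad \zeta=e^{\ii\theta}(x+\ii m)\sin\theta,\qquad 2\pi|\zeta|=\delta|\sigma|.
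\]
By \eqref{vand}, the gamma functions in the denominator of $H_n$ contribute
\begin{equation}\label{meas}
\prod_{i<j}16\,|\sin^2\pi\zeta_i-\sin^2\pi\zeta_j|^2\prod_j|2\sin2\pi\zeta_j|^2
\sim\delta^{2n^2}\Delta(\sigma)\prod_j4|\sigma_j|^2 .
\end{equation}
Put $\Phi=\sum_{\ell=1}^Nf_\ell^2$. For almost all $x$, formulas \eqref{on} and \eqref{off} give
\begin{align*}
\prod_{\ell=1}^N\gamma[\ba_\ell\pm\bs]&\sim e^{\pi\ii(\Phi+Nm^2)}\,\delta^{2S-2N}\,w(\bs),\\
\gamma[\ba_0\pm\bs]&\to\hf\,e^{\pi\ii(f_0^2+m^2-\frac14)}.
\end{align*}
Since $N+1$ is even and $m^2-\nu^2\in\Z$, the product of the two phases does not depend on $m$. It equals $e^{\pi\ii\kappa}$ with
\[
\kappa=\Phi+f_0^2-\tfrac14+(N+1)\nu^2.
\]
Passing to the limit under the sums and integrals, we find
\begin{equation}\label{limH}
\lim_{\theta\to0}\,\delta^{-n(2n+1+2S-2N)}H_n(g)=2^{-n}e^{\pi\ii n\kappa}\,Z_{Sp(2n)}(\ba).
\end{equation}

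Let us justify this step. Constants $C,c>0$ below may depend on the parameters, but not on $\theta$ or the integration variables. Put
\[
s=|\sin\pi\zeta|,\qquad \rho=1+s/\delta.
\]
Write $g_\ell\pm u=\alpha_\ell Q+\ii t$. Then $te^{\ii\theta}=f_\ell\pm m\pm\zeta+O(\delta)$, uniformly in $u$. A shift of the argument by $O(\delta)$ changes $\delta+|\sin\pi(\cdot)|$ by at most a bounded factor. The number $f_\ell\pm m$ is an integer for $\ell\ge1$ and a half-integer for $\ell=0$. Hence \eqref{bound} yields
\[
\prod_{\ell=1}^N\big|\gamma[\ba_\ell\pm\bs]\big|\le C(\delta\rho)^{2\re S-2N},\qquad
\big|\gamma[\ba_0\pm\bs]\big|\le\frac C{|\cos\pi\zeta|}.
\]
In \eqref{meas} we use
\[
|\sin^2\pi\zeta_i-\sin^2\pi\zeta_j|\le\delta^2\rho_i^2\rho_j^2,\qquad
|2\sin2\pi\zeta|^2\le16\,\delta^2\rho^2|\cos\pi\zeta|^2,
\]
and also $|\cos\pi\zeta|\le1+s$. After division by the power of $\delta$ in \eqref{limH}, the integrand is therefore bounded by
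\[
C\prod_{j=1}^n\rho_j^{-2-\eta}(1+s_j),\qquad \eta=2(2\tilde n+1-\re S)>0 .
\]

It remains to compare $\rho$ with $|\sigma|$. The restriction on $x$ means $|\re(e^{-\ii\theta}\zeta)|\le\hf\cos\theta$, so $|\re\zeta|\le\hf+|\im\zeta|$. In this region $\sin\pi\zeta$ has only the simple zero $\zeta=0$, and it grows exponentially in $|\zeta|$. Consequently
\[
s\ge c|\zeta|,\qquad s\ge c|\zeta|^{2+\eta}.
\]
If $s\le1$, the first inequality gives $\rho\ge c(1+|\sigma|)$. If $s\ge1$, then $|\sigma|\ge c$, and the second gives
\[
\rho^{-2-\eta}(1+s)\le2\delta^{2+\eta}s^{-1-\eta}\le2\delta^{2+\eta}s^{-1}\le C|\sigma|^{-2-\eta}.
\]
In both cases $\rho^{-2-\eta}(1+s)\le C(1+|\sigma|)^{-2-\eta}$. This majorant is integrable for $d\bs$ and independent of $\theta$, which proves \eqref{limH}.

The integral on the right of \eqref{hyp} has the parameters $\hf-\ba_\ell$. For them $S$ is replaced by $N-S$, all fluxes change sign, and the real part of $\hf-\ba_0$ is again $\frac14$. The same argument applies with $\eta=2(\re S-2\tilde n)>0$, and it gives
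\begin{equation}\label{limHd}
\lim_{\theta\to0}\,\delta^{-\tilde n(2\tilde n+1-2S)}H_{\tilde n}(Q/2-g)
=2^{-\tilde n}e^{\pi\ii\tilde n\kappa}\,Z_{Sp(2\tilde n)}(\hf-\ba).
\end{equation}

Now consider the prefactor of \eqref{hyp}. Put $r=n+\tilde n$,  so that $N=2r+1$. The factors that contain $\ba_0$ have half-integer fluxes, and the others have integer fluxes. Thus
\begin{align*}
\prod_{1\le i<j\le N}\gamma[\ba_i+\ba_j]&\sim e^{\frac{\pi\ii}2((N-2)\Phi+F^2)}\,\delta^{2rS-rN}\prod_{1\le i<j\le N}\bG(\ba_i+\ba_j),\\
\prod_{\ell=1}^N\gamma[\ba_0+\ba_\ell]&\to e^{\frac{\pi\ii}2(Nf_0^2+2f_0F+\Phi-\frac N4)}\,2^{S-N/2},\\
\gamma\Big[\sum_{\ell=0}^N\ba_\ell-\tilde n\Big]&\to e^{\frac{\pi\ii}2((F+f_0)^2-\frac14)}\,2^{S-2\tilde n-1/2}.
\end{align*}
The whole prefactor is asymptotic to
\begin{equation}\label{pref}
2^{\tilde n-n}\,e^{\pi\ii r(\kappa-(N+1)\nu^2)}\,\delta^{2rS-rN}\prod_{1\le i<j\le N}\bG(\ba_i+\ba_j).
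\end{equation}

Substitute \eqref{limH}, \eqref{limHd} and \eqref{pref} into \eqref{hyp}. The powers of $\delta$ cancel because
\[
n(2n+1+2S-2N)=2rS-rN+\tilde n(2\tilde n+1-2S),
\]
and so do the powers of $2$. We are left with
\[
Z_{Sp(2n)}(\ba)=e^{2\pi\ii(\tilde n\kappa-r(r+1)\nu^2)}\prod_{1\le i<j\le N}\bG(\ba_i+\ba_j)\;Z_{Sp(2\tilde n)}(\hf-\ba).
\]
For $\nu=0$ we have $\kappa=\Phi\in\Z$, and the phase equals $1$. For $\nu=\hf$ we have $2f_\ell^2\equiv\hf \pmod 4$, so $2\kappa=2\Phi+N/2$ is an odd integer. The phase is then $(-1)^{\tilde n+r(r+1)/2}=\varepsilon_*$.

This proves \eqref{mainSp} under the assumption \eqref{window}. By Section~\ref{sec:def}, both sides are holomorphic in the convex domain $0<\alpha_\ell<\hf$. Hence \eqref{mainSp} holds in the whole of that domain.

\section{Transformations on the root systems $B_n$ and $D_n$}\label{sec:orth}

For special values of a parameter, its contribution to $w(\bs)$ is elementary. Formula \eqref{refl} and the relation $\bG(\ba+1)=-aa'\bG(\ba)$ give
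\begin{equation}\label{sp0}
\bG(\hf\pm\bs)=(-1)^m,\qquad \bG(\pm\bs)=\frac{(-1)^m}{|\sigma|^2},\qquad m\in\Z.
\end{equation}
For half-integer $m$ take $\mathbf e=(\hf|0)$ and $\mathbf e^*=(0|\hf)$. Euler's reflection formula gives
\begin{equation}\label{sp1}
\bG(\mathbf e\pm\bs)\,\bG(\mathbf e^*\pm\bs)
=-\frac{\sin2\pi\bar\sigma}{|\sigma|^2\sin2\pi\sigma}=-\frac1{|\sigma|^2},\qquad m\in\Z+\hf,
\end{equation}
where we used that $2\sigma+2\bar\sigma=2m$ is odd, so that $\sin2\pi\bar\sigma=\sin2\pi\sigma$.

Comparing \eqref{ZD} and \eqref{ZB} with \eqref{ZSp}, we obtain
\begin{equation}\label{OSp}
Z_{O(k)}(\ba)=2^{-k}\,c_k(\ba)\,Z_{Sp(2n)}(\ba,E),\qquad n=\lfloor k/2\rfloor.
\end{equation}
The list $E$ of additional parameters and the factor $c_k$ are as follows:
\[
\begin{array}{c|c|c|c|c}
k & N & \nu & E & c_k(\ba)\\ \hline
\text{odd} & \text{odd} & 0 & \text{empty} & \prod_\ell\bG(\ba_\ell)\\
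\text{odd} & \text{even} & 0 & \hf & \prod_\ell\bG(\ba_\ell)\\
\text{even} & \text{even} & 0 & 0 & 1\\
\text{even} & \text{odd} & 0 & 0,\ \hf & 1\\
\text{even} & \text{odd} & \hf & \mathbf e,\ \mathbf e^* & (-1)^n
\end{array}
\]

The values $0$ and $\hf$ lie on the boundary of the domain of \eqref{mainSp}. We approach them by $\lambda$ and $\hf-\lambda$ with $\lambda\to0^+$. The function $|\sigma|^2\bG(\lambda\pm\bs)$ stays bounded near $\sigma=0$, and \eqref{asym} is uniform in $\lambda$. So the argument of Section~\ref{sec:def} shows that the integrals are continuous at $\lambda=0$. Thus \eqref{mainSp} applies to the lists $(\ba,E)$.

Put $\tilde k=N-k+1\geq0$ and $\tilde n=\lfloor\tilde k/2\rfloor$. In every row the total number of parameters is $2n+2\tilde n+1$. The map $\ba\mapsto\hf-\ba$ exchanges $0$ with $\hf$ and $\mathbf e$ with $\mathbf e^*$. It therefore turns the list $E$ for $k$ into the list $E$ for $\tilde k$. Apply \eqref{mainSp} to the right-hand side of \eqref{OSp}, and then use \eqref{OSp} for $\tilde k$. We get $Z_{O(\tilde k)}(\hf-\ba)$ multiplied by $2^{\tilde k-k}\prod_{i<j}\bG(\ba_i+\ba_j)$ and by the factors collected below. If $E$ has two elements, their sum contributes $\bG(\hf)=1$.

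Let $\nu=0$. For each $\ell$ there are two further factors.
\begin{itemize}
\item The factor $\bG(\ba_\ell)$ comes from $c_k$ if $k$ is odd, and from the parameter $0\in E$ if $k$ is even.
\item The factor $\bG(\ba_\ell+\hf)$ comes from the parameter $\hf\in E$ if $\tilde k$ is even. If $\tilde k$ is odd, it comes from $1/c_{\tilde k}(\hf-\ba)$, through
$1/\bG(\hf-\ba_\ell)=(-1)^{f_\ell}\bG(\ba_\ell+\hf)$.
\end{itemize}
By \eqref{dupl}, the product of all these factors is $(-1)^{\tilde kF}2^{N-2S}\prod_\ell\bG(2\ba_\ell)$. Since $N+\tilde k-k=2\tilde k-1$, this proves \eqref{mainO} for $\nu=0$.

Let $\nu=\hf$. The further factors are $\bG(\ba_\ell+\mathbf e)\bG(\ba_\ell+\mathbf e^*)$, and \eqref{dupl} turns their product into $2^{N-2S}\prod_\ell\bG(2\ba_\ell)$. The sign is
\[
(-1)^{n+\tilde n}\,(-1)^{\tilde n+((N+2)^2-1)/8}.
\]
It equals $\varepsilon_*$, because $((N+2)^2-1)/8=(N^2-1)/8+n+\tilde n$. This completes the proof of \eqref{mainO}.

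\section{Beta integrals and vanishing integrals}

For $\tilde k=0$ the transformations become evaluations:
\begin{align}
Z_{Sp(k)}(\ba_1,\ldots,\ba_{k+1})&=\varepsilon\prod_{i<j}\bG(\ba_i+\ba_j),\label{betaSp}\\
Z_{O(k)}(\ba_1,\ldots,\ba_{k-1})&=\varepsilon\,2^{-1-2S}\prod_{i\le j}\bG(\ba_i+\ba_j).\label{betaO}
\end{align}
By analytic continuation they hold for all $\alpha_\ell>0$. They correspond to Hori's prediction that these theories are described by free mesons. Formula \eqref{betaSp} is the counterpart, with one parameter fewer, of a complex Gustafson integral from \cite{DM,SS2}.

For $k=2$ and either value of $\nu$, formula \eqref{betaO} reads
\[
\int\bG(\ba\pm\bs)\,d\bs=2^{-2(a+a')}\,\bG(2\ba).
\]
This is the complex binomial theorem \cite[Appendix]{SS2} at equal arguments. It gives an independent check of the normalization and of the signs.

Now consider $Sp(k)$ with an odd number $N\le k-1$ of parameters. Complete them to $k+1$ parameters by adding couples $\mathbf c,\,1-\mathbf c$, where $\mathbf c$ has flux in $\Z+\nu$ and real part in $(0,1)$. By \eqref{refl}, each couple multiplies $w$ by the constant $(-1)^{2\nu}$. On the right of \eqref{betaSp} the factor $\bG(1|1)=0$ appears, and all the other factors are finite. Hence
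\[
Z_{Sp(k)}(\ba_1,\ldots,\ba_N)=0,\qquad N\le k-1.
\]
If $N\le k-2$, each list $(\ba,E)$ in \eqref{OSp} has at most $2n-1$ elements. Using again the continuity at the parameter $0$, we conclude that
\[
Z_{O(k)}(\ba_1,\ldots,\ba_N)=0,\qquad N\le k-2.
\]
These are the cases $\tilde k<0$, in which Hori predicted the breaking of supersymmetry.

\section{Integrals for dual pairs of linear sigma models}

Since \eqref{mainSp} and \eqref{mainO} hold for all masses and fluxes, they can be integrated over the flavor parameters. We do this for the models of \cite{H} related to Pfaffian and symmetric determinantal varieties.

Let $N$ be odd, let $k,\tilde k\ge2$ be even, and let $G$ be $Sp(k)$ or $O(k)$. Put $D=N(N-1)/2$ in the first case and $D=N(N+1)/2$ in the second. The gauge group is $(U(1)\times G)/\Z_2$. Besides the $N$ fundamental fields there are $M$ singlets, $0\le M\le D$, coupled to $M$ of the $D$ mesons.

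All the pairs $\ba_\ell$ are now equal to one pair $\ba$, with
\[
2\ba=2\alpha+\Big(\frac{j+\ii y}2\,\Big|\,\frac{-j+\ii y}2\Big),\qquad j\in\Z,\quad y\in\R.
\]
Thus $\nu=\hf$ exactly when $j$ is odd. The partition function depends on a K\"ahler parameter $q\in\CC^\times$:
\begin{equation}\label{glsm}
\mathcal Z_{G,M}(q)=\sum_{j\in\Z}\int_\R\frac{dy}{4\pi}\,[q]^{2\ba}\,\bG(1-2\ba)^M\,Z_G(\ba,\ldots,\ba),
\end{equation}
where $[q]^{2\ba}=|q|^{4\alpha+\ii y}(q/|q|)^j$.

Choose $\tilde k<2N\alpha<\tilde k+1$ in the symplectic case and $\tilde k-1<2N\alpha<\tilde k$ in the orthogonal case. For the dual model use $\hf-\alpha$ in place of $\alpha$. By \eqref{abs}, the inner integrals of both models converge absolutely. They grow at most polynomially in $(j,y)$, by \eqref{size} and the inequality $1+|\sigma|\le(1+|\sigma_0|)(1+|\sigma\pm\sigma_0|)$. So \eqref{glsm} defines a distribution on $\CC^\times$, and all sums and integrals converge absolutely after pairing with a smooth compactly supported function.

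Substitute \eqref{mainSp} or \eqref{mainO} into \eqref{glsm}, and put $\tilde\ba=\hf-\ba$. The sign $\varepsilon$ equals $\varepsilon_*^{\,j}$. We also have
\begin{gather*}
\bG(1-2\ba)^M\,\bG(2\ba)^D=(-1)^{jM}\,\bG(1-2\tilde\ba)^{D-M},\\
[q]^{2\ba}=|q|^2\,[1/q]^{2\tilde\ba},\qquad 2^{-2S}=[2^{-N}]^{2\ba}.
\end{gather*}
With $\xi=(-1)^M\varepsilon_*$, this gives the equalities of distributions
\begin{align}
\mathcal Z_{Sp(k),M}(q)&=|q|^2\,\mathcal Z_{Sp(N-k-1),\,D-M}(\xi/q),\label{pf}\\
\mathcal Z_{O(k),M}(q)&=2^{1-2k}|q|^2\,\mathcal Z_{O(N-k+1),\,D-M}(2^N\xi/q).\label{sym}
\end{align}

The change $M\to D-M$ corresponds to replacing a linear space of bilinear forms by its annihilator, as in homological projective duality \cite{RS}. The Calabi--Yau condition $M=kN/2$ is preserved. The factor $|q|^2$ and the constant amount to a K\"ahler transformation, so the two models give the same K\"ahler metric wherever the prescription of \cite{JKLMR} applies. The case $k=2$, $N=M=7$ of \eqref{pf} is R{\o}dland's pair. The case $k=2$, $N=M=5$ of \eqref{sym} is the pair of Hosono and Takagi.

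\section{Conclusion}

We have proved the sphere partition function identities for all of Hori's symplectic and orthogonal dualities, together with the predicted evaluations and vanishing for small numbers of flavors. All of them come from the single hyperbolic transformation \eqref{hyp}. The half-integer sector $\nu=\hf$, which appeared in \cite{DM,SS2}, describes here the odd fluxes of the $U(1)$ factor in $(U(1)\times G)/\Z_2$.

Our results concern partition functions and do not by themselves establish an equivalence of quantum field theories. In particular, the sphere without insertions does not distinguish $SO(k)$ from $O_\pm(k)$. To test that part of Hori's conjecture one should insert baryons and twist fields, which is a natural next problem.

\appendix

\section{A uniform bound for the hyperbolic gamma function}

We prove \eqref{bound}. Since $\overline{\gamma(u)}=\gamma(\bar u)$, we may assume that $t\ge0$. Put
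\[
z=te^{\ii\theta},\qquad X=e^{-2\pi\ii\bar z},\qquad |X|=e^{-2\pi t\sin\theta}\le1.
\]
Conjugating the numerator in \eqref{gamma}, we get
\[
|\gamma(\alpha Q+\ii t)|=|X|^{\frac12-\alpha}
\left|\frac{(Xe^{-h(1-\alpha)};e^{-h})_\infty}{(Xe^{-h\alpha};e^{-h})_\infty}\right|.
\]
Let $L(y)=\log(1-Xe^{-hy})$ for $y>0$. The logarithm of the ratio of infinite products is
\[
\sum_{j\ge0}\int_{j+\alpha}^{j+1-\alpha}L'(y)\,dy.
\]
The $j$-th term differs from $(1-2\alpha)\int_{j+\alpha}^{j+1+\alpha}L'(y)\,dy$ by at most $\int_{j+\alpha}^{j+1+\alpha}|L''(y)|\,dy$. Moreover,
\[
|L''(y)|=\frac{|h|^2\,|Xe^{-hy}|}{|1-Xe^{-hy}|^2}
\le\frac{|h|^2}{4\sinh^2(y\re h/2)}\le\frac1{y^2\cos^2\theta}\le\frac2{y^2}.
\]
Hence the logarithm equals $(2\alpha-1)L(\alpha)$ up to an error of modulus at most $2/\alpha$. It follows that
\[
|\gamma(\alpha Q+\ii t)|\asymp\big(|X|^{-1/2}\,|1-Xe^{-h\alpha}|\big)^{2\alpha-1}.
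\]

The quantity $|1-Xe^{-h\alpha}|$ is at least $1-e^{-\alpha\re h}\ge c\delta$, and it differs from $|1-X|$ by $O(\delta)$. It is therefore comparable to $\delta+|1-X|$. Finally,
\[
|X|^{-1/2}|1-X|=2|\sin\pi z|,\qquad 1\le|X|^{-1/2}\le1+2|\sin\pi z|.
\]
Thus $|X|^{-1/2}|1-Xe^{-h\alpha}|\asymp\delta+|\sin\pi z|$, which proves \eqref{bound}.

\end{document}
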